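\documentclass[12pt]{article}
\usepackage{hyperref,amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}

\begin{document}

\title{Classification of Poisson structures with reduced discriminant on loop spaces of $\C P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify holomorphic Poisson structures of hydrodynamic type on the loop space of $\C P^n$ whose discriminant has no multiple components. For every $n\geq 2$ there are exactly two families, each depending on a modular parameter $\tau$ and a scale: the family found by Odesskii and a family attached to the root system $C_n$. Their products are the only such structures on rationally connected manifolds. Both families lift to homogeneous structures on $\C^{n+1}$ if $\tau$ is made dynamical, and no member lifts with constant coefficients. If $N$ is a prime power, we also find all non-degenerate $(\Z/N\Z)^2$-invariant structures on $\C P^{N-1}$, with no assumption on the discriminant.
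\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected complex manifold with local coordinates $p^1,...,p^n$. By a Poisson structure on $X$ we always mean a Poisson structure of hydrodynamic type on its loop space,
\begin{equation}\label{dn}
\{p^i(x),p^j(y)\}=g^{ij}(p(x))\,\delta'(x-y)+\sum_k b^{ij}_k(p(x))\,p^k_x(x)\,\delta(x-y),
\end{equation}
with holomorphic coefficients in every chart. Here $g$ is a symmetric bilinear form on $T^*X$. We call the structure {\it non-degenerate} if $\det g\not\equiv 0$. In this case the divisor $D\in|-2K_X|$ of $\det g$ is called the {\it discriminant}. By the theorem of Dubrovin and Novikov \cite{dn}, $g$ is a flat metric on $X\setminus D$ and
\begin{equation}\label{lc}
b^{ij}_k=-\sum_s g^{is}\Gamma^j_{sk},
\end{equation}
where $\Gamma^j_{sk}$ are the Christoffel symbols of its Levi-Civita connection $\nabla$. Thus $g$ determines the structure, and there are no local invariants outside $D$. The problem is to find the global structures on a given compact $X$.

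On $\C P^1$ the answer is elementary \cite{od} (see also \cite{fang}): $g=G(p)$ is any polynomial of degree at most $4$. The discriminant consists of four points. If it is reduced, that is, if the points are distinct, then the flat coordinate $\int dp/\sqrt{G(p)}$ uniformizes an elliptic curve.

Odesskii \cite{od} extended this example to a family of Poisson structures on every $\C P^n$, depending on a modular parameter $\tau$. He lifted the family to a homogeneous structure on $\C^{n+1}$ in which $\tau$ becomes a field, and showed by direct calculation for $n=1$ that there is no lift with constant coefficients. His family is invariant under $(\Z/N\Z)^2$, $N=n+1$. He asked whether there are other invariant structures, as there are in the case of the ordinary Feigin--Odesskii brackets $q_{N,k}(\tau)$.

In this paper we prove a converse to his construction in all dimensions. {\it A Poisson structure on $\C P^n$ with reduced discriminant belongs either to Odesskii's family or to one other elliptic family.} No assumption is made on the singularities of $D$ or on the monodromy of $\nabla$. We also answer the question about invariant structures in the non-degenerate case when $N$ is a prime power.

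The flat metrics in our list are known; the new point is that the list is complete. They come from descending a constant metric to an orbit space, as in \cite{dub}. The relevant orbit spaces were described by Looijenga \cite{loo}, and the metrics involving $\tau$ occur in Bertola's work on Jacobi groups \cite{ber}. The same metrics on $\C P^n$ are the symbols of elliptic Calogero--Moser and Inozemtsev operators in algebraic variables \cite{ggr,sok}, and Sokolov \cite{sok} obtained partial classification results for such operators in two variables. Uniformization by a torus is known for compact K\"ahler $X$ with $D=0$ \cite{iko}. It is also known for klt pairs with vanishing first and second orbifold Chern classes \cite{cgg}. These hypotheses on $(X,\frac12D)$ are not available to us in advance, so we argue differently.

We will need the behavior of $g$ along $D$.

{\bf Lemma 1.} Suppose that $D$ is given locally by $z^m=0$, where $z=p^1$ and $m\geq1$. Then all $g^{1j}$ are divisible by $z$. Moreover:

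{\bf 1.} If $m=1$, the substitution $z=t^2$ makes $g$ a holomorphic, everywhere non-degenerate flat metric. Conversely, a constant non-degenerate bracket descends to the quotient by an orthogonal reflection, with $m=1$.

{\bf 2.} If $m=2$, the matrix of $g$ in the frame $dz/z,dp^2,...,dp^n$ is holomorphic and invertible.

{\bf Proof.} By (\ref{lc}) we have $\sum_s g^{js}\partial_s\log\det g=2\sum_k b^{jk}_k$. The right hand side is holomorphic, so $z$ divides $g^{j1}$. Hence the form $\tilde g$ obtained by substituting $z=t^2$ is holomorphic, and $\det\tilde g=\det g/4z$. This proves the direct statement in part 1. For the converse, take orthonormal coordinates in which the reflection changes the sign of $t_1$, and put $z=t_1^2$. Then $z$ commutes with $t_2,...,t_n$ and $\{z(x),z(y)\}=4z(x)\delta'(x-y)+2z_x(x)\delta(x-y)$.

Let $m=2$. It is enough to show that $z^2$ divides $g^{11}$. If it does not, then $\tilde g(dt,dt)\neq0$ at a general point of $t=0$. Near this point solve $\tilde g(dr,dr)=1$, $r|_{t=0}=0$ by the Cauchy--Kovalevskaya theorem. Complete $r$ to a coordinate system by first integrals $y^a$ of the vector field $\tilde g(dr)$. Then $\tilde g=\partial_r^2+\sum\gamma^{ab}\partial_a\partial_b$ with holomorphic $\gamma^{ab}$. For $r\ne0$ the curves $y={\rm const}$ are geodesics, so flat coordinates are affine functions of $r$. Therefore the inverse of $(\gamma^{ab})$ is polynomial in $r$, and $\det\tilde g\ne0$ at $r=0$. This contradicts $m=2$. $\Box$

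Section 2 describes the two families. Section 3 contains the classification, which we prove for all rationally connected manifolds. Homogeneous lifts are treated in Section 4 and invariant structures in Section 5. The known results that we use are stated in Section 6 and referred to as (F1)--(F8). Section 7 lists what remains open.

\section{Two elliptic families}

Consider the following data, with the standard scalar product $(~,~)$ on $V$:
$$A_n:\quad V=\{(t_0,...,t_n);~\textstyle\sum t_a=0\},\quad Q=V\cap\Z^{n+1},\quad W=S_{n+1},\quad k=1;$$
$$C_n:\quad V=\C^n,\quad Q=\Z^n,\quad W=\{\pm1\}^n\rtimes S_n,\quad k=2.$$
Let ${\rm Im}\,\tau>0$, and let $\theta$ be the odd Jacobi theta function, so that $\theta(u+1)=-\theta(u)$ and $\theta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\theta(u)$. For $t\in V$ and $f\in\C^*$ put, respectively,
\begin{equation}\label{e}
e(u)=f\prod_{a=0}^n\frac{\theta(u-t_a)}{\theta(u)},\qquad e(u)=f\prod_{a=1}^n\frac{\theta(u-t_a)\theta(u+t_a)}{\theta(u)^2}.
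\end{equation}
The first function is a linear combination of those $\wp^j,~\wp^j\wp'$ which have a pole of order at most $n+1$. The second is a linear combination of $1,\wp,...,\wp^n$. In both cases denote the coefficients by $z_0,...,z_n$. They are holomorphic in $\tau,f,t$. By Abel's theorem, the map $t\mapsto(z_0:...:z_n)$ identifies the quotient of $V$ by $W\ltimes(Q+\tau Q)$ with $\C P^n$.

{\bf Proposition 1.} Let $t^i$ be orthonormal coordinates on $V$ and $c\in\C^*$. The bracket $\{t^i(x),t^j(y)\}=c\,\delta^{ij}\delta'(x-y)$ descends to a Poisson structure on $\C P^n$ with reduced discriminant.

{\bf Proof.} Outside a subset of codimension two, each stabilizer is trivial or is generated by one reflection. There Lemma 1 applies. The coefficients in (\ref{dn}) extend to the remaining points by the Hartogs theorem. $\Box$

We denote these structures by $A_n(\tau,c)$ and $C_n(\tau,c)$. By Theorems 2 and 3 of \cite{od}, Odesskii's family is $A_n(\tau,-1)$. For $n=1$ the two families coincide. For $n\geq2$ they are disjoint. Indeed, the discriminant of $A_n$ is the irreducible hypersurface formed by divisors with a multiple point. The discriminant of $C_n$ consists of four hyperplanes and the discriminant hypersurface of binary forms of degree $n$.

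We will also meet the structures on $\C P^n$ induced by
\begin{equation}\label{tor}
\{z_a(x),z_b(y)\}=c_{ab}\,z_a(x)z_b(y)\,\delta'(x-y),\qquad c_{ab}=c_{ba}\in\C,
\end{equation}
in some homogeneous coordinates. We call them {\it toric}. The functions $\log(z_a/z_0)$ have constant brackets, and in the non-degenerate case $D$ is given by $(z_0\cdots z_n)^2=0$.

\section{Poisson structures with reduced discriminant}

{\bf Theorem 1.} Let $X$ be a rationally connected projective manifold with a non-degenerate Poisson structure whose discriminant is reduced. Then $X$ is a product of projective spaces, and the structure is a product of structures of the form $A_m(\tau,c)$ and $C_m(\tau,c)$, with parameters depending on the factor. In particular, every such structure on $\C P^n$ is projectively equivalent to $A_n(\tau,c)$ or $C_n(\tau,c)$.

We first prove that $\nabla$ is unitary (Lemmas 2--5). Then we show that the inverse of a flat chart extends to an entire map (Lemma 6).

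Let $n=\dim X$ and $X^\circ=X\setminus{\rm Sing}\,D$. By Lemma 1, the monodromy of $\nabla$ around a smooth point of $D$ is a reflection. By (F2), the linear monodromy group has a normal subgroup of finite index in which no element has a root of unity other than $1$ as an eigenvalue. Take the corresponding Galois covering of $X\setminus D$, with group $G$, and extend it by normalization to a finite map
$$\pi:M\to X^\circ .$$
Near $D$ this map has the form $z=t^2$. Thus $M$ is a connected smooth quasi-projective variety with a $G$-invariant, everywhere non-degenerate flat metric $g$. The stabilizer of a point over $D$ is generated by a reflection. We identify $TM$ with $T^*M$ by means of $g$.

Choose a smooth projective $G$-equivariant compactification $Y$ of $M$ with simple normal crossing boundary, such that $\pi$ extends to $Y\to X$. By Kashiwara's theorem (F2), the monodromy around each boundary component is quasi-unipotent. By our choice of the covering it is unipotent. By (F3), $TM$ extends to a $G$-equivariant bundle $\cE$ on $Y$ with vanishing rational Chern classes, and $g$ extends to a non-degenerate form on $\cE$.

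Any two points of $X^\circ$ lie on a complete irreducible curve in $X^\circ$, because ${\rm Sing}\,D$ has codimension at least two. The maximum principle on the preimage of this curve gives:
\begin{equation}\label{liou}
\mbox{\it a $G$-invariant plurisubharmonic function on $M$ is constant.}
\end{equation}

By (F1) we can fix an irreducible open subset $\cH\subset{\rm Hom}(\C P^1,X)$ consisting of curves which lie in $X^\circ$, are transversal to $D$, and on which $TX$ is ample.

{\bf Lemma 2.} Let $\C P^1\to X^\circ$ belong to $\cH$, and let $C$ be a component of the smooth curve $\C P^1\times_{X^\circ}M$. Let $F\ne0$ be an isotropic subbundle of $T^*M|_C$ whose fibre at each point over $D$ is invariant under the reflection fixing this point. Then $\deg F<0$.

{\bf Proof.} At a point over $D$ the reflection changes the sign of $dt$ and fixes $dp^2,...,dp^n$. The covector $dt$ is not isotropic. Hence an invariant isotropic subspace lies in the span of $dp^2,...,dp^n$. Since $t$ is a local parameter on $C$, the sheaf $F$ is contained in the subsheaf generated by $t\,dt,dp^2,...,dp^n$. This subsheaf is the pull-back of $T^*X$ to $C$, which is a sum of line bundles of negative degree. $\Box$

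{\bf Lemma 3.} Let a finite group act on a projective manifold, preserving an ample class $L$. Let $E$ be an equivariant bundle with an invariant non-degenerate symmetric form and vanishing rational Chern classes. If every non-zero invariant isotropic saturated subsheaf of $E$ has negative $L$-degree, then $E$ has a flat unitary connection.

{\bf Proof.} Suppose that $E$ is not semistable, and let $F$ be its maximal destabilizing subsheaf. It is invariant and semistable of positive slope. So the map $F\to F^*$ given by the form is zero. Thus $F$ is isotropic, a contradiction.

Let $E_0$ be the sum of all stable saturated subsheaves of degree zero in $E$. It is invariant, reflexive and polystable. The kernel of $E_0\to E_0^*$ is invariant, isotropic and of degree zero, so it vanishes. An injection of reflexive sheaves of the same rank and degree is an isomorphism. Hence $E=E_0\oplus E_0^\perp$. If $E_0^\perp\neq0$, it contains a stable saturated subsheaf of degree zero, contrary to the definition of $E_0$. So $E$ is polystable and (F4) applies. $\Box$

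{\bf Lemma 4.} The bundle $\cE$ has a flat unitary connection.

{\bf Proof.} The evaluation map $\cH\to X$ at $0\in\C P^1$ is dominant. Let $X'\subset X\setminus D$ be a non-empty Zariski open set contained in its image. Let $B\subset Y$ be an irreducible curve meeting $\pi^{-1}(X')$. We claim that $\cE$ becomes unitary flat on a finite covering of $B$.

Choose a smooth irreducible curve $T\to\cH$ whose evaluation at $0$ dominates the image of $B$ in $X$. The surface $(T\times\C P^1)\times_{X^\circ}M$ is smooth, and one of its components contains a curve dominating $B$. Let $G_1\subset G$ be the stabilizer of this component. It contains every reflection which fixes a point of the component. Let $S$ be a smooth projective $G_1$-equivariant compactification of the component, which maps to $Y$ and to the completion of $T$. Denote by $C$ the class of a fibre over $T$, and by $\cE_S$ the pull-back of $\cE$.

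A non-zero invariant isotropic saturated subsheaf $F\subset\cE_S$ is a subbundle along a general fibre. So $c_1(F)\cdot C\leq-1$ by Lemma 2. For a fixed invariant ample class $L$, the numbers $c_1(F)\cdot L$ are bounded above over all subsheaves of $\cE_S$. Therefore Lemma 3 applies to $\cE_S$ and the ample class $L+mC$ for large $m$. This proves the claim.

Now let $F\subset\cE$ be a non-zero $G$-invariant isotropic saturated subsheaf on $Y$, of rank $r$. If $B$ passes through a general point of $Y$, the map $\det F\to\Lambda^r\cE$ is non-zero on $B$. By the claim, $c_1(F)\cdot B\leq0$. Hence $-c_1(F)$ is pseudoeffective by (F5). The set where $F$ is not a subbundle has codimension at least two, so the lifts of a general member of $\cH$ avoid it. By Lemma 2, $c_1(F)$ is not numerically trivial. Thus $F$ has negative degree with respect to any ample class, and Lemma 3 applies to $\cE$. $\Box$

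{\bf Lemma 5.} The connection $\nabla$ preserves a $G$-invariant Hermitian metric $h$ on $TM$.

{\bf Proof.} Let $\nabla'$ be the connection of Lemma 4. Holomorphic sections of flat unitary bundles on $Y$ are parallel. Hence $\nabla'$ preserves $g$, and it is unique, so it is $G$-invariant. By averaging we get a $G$-invariant Hermitian metric $h$ with $\nabla'h=0$. We will show that $\nabla=\nabla'$ on $M$.

The tensor $\Theta(v,v_1,v_2)=g(\nabla_vv_1-\nabla'_vv_1,v_2)$ on $M$ is holomorphic, $G$-invariant and skew-symmetric in $v_1,v_2$. In a $\nabla'$-parallel unitary frame, $|\Theta|_h^2$ is a sum of squared moduli of holomorphic functions. By (\ref{liou}) it is constant. So these functions are constant, that is, $\nabla'\Theta=0$.

Let $\tilde M$ be the universal covering of $M$, and let $\Gamma$ be the group of all lifts of elements of $G$ to $\tilde M$. It is a quotient of $\pi_1(X\setminus D)$. Since $X$ is simply connected, $\Gamma$ is generated by the images of small loops around $D$. These are involutions fixing hypersurfaces. On the $n$-dimensional space $P$ of $\nabla'$-parallel vector fields on $\tilde M$ they act as orthogonal reflections, as one sees by evaluating at a fixed point. The roots of these reflections span $P$. Indeed, a non-zero vector orthogonal to all roots would give a $G$-invariant holomorphic $1$-form on $M$. This form would descend to $X^\circ$ and extend to $X$, contrary to (F1).

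Regard $\Theta$ as a $\Gamma$-invariant trilinear form on $P$. Let $\alpha$ be a root and $v\perp\alpha$. Invariance gives $\Theta(v,\alpha,v')=0$ for $v'\perp\alpha$, and skew-symmetry gives $\Theta(v,\alpha,\alpha)=0$. So $\Theta(v,\alpha,\cdot)=0$. If $\alpha,\beta$ are non-proportional roots, the linear form $\Theta(\cdot,\alpha,\beta)$ therefore vanishes on two distinct hyperplanes $\alpha^\perp$ and $\beta^\perp$, and so it is zero. For proportional roots it is zero by skew-symmetry. Hence $\Theta=0$. $\Box$

For $y\in M$ consider the germ $\Phi_y=\pi\circ\exp_y:(T_yM,0)\to X$. Lengths in $T_yM$ are measured by $h$.

{\bf Lemma 6.} Each germ $\Phi_y$ extends to a holomorphic map $T_yM\to X$.

{\bf Proof.} We first find $r>0$ such that every $\Phi_y$ extends to the ball of radius $r$. Since $X$ is compact, it is enough to do this for $\pi(y)$ near a given point $x_0\in X$, which may lie in ${\rm Sing}\,D$.

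Choose coordinates $p=(p^1,p')$ centered at $x_0$ on an open set $U$, such that a small disc $|p^1|\leq\epsilon$, $p'=0$ meets ${\rm Sing}\,D$ at most in $x_0$. For small $\epsilon'$ the compact set $K=\{|p^1|=\epsilon,~|p'|\leq\epsilon'\}$ lies in $X^\circ$, and $U'=\{|p^1|<\epsilon,~|p'|<\epsilon'\}$ is relatively compact in $U$. On $\pi^{-1}(U)$ put
$$u_{i,j}(y)=\max_{|v|=1}\big|\partial_v^j(p^i\circ\Phi_y)(0)\big|.$$
These functions are continuous and $G$-invariant. They are plurisubharmonic, because by Lemma 5 the maximum can be taken locally over parallel vector fields of length one. The Cauchy inequalities give
\begin{equation}\label{cauchy}
u_{i,j}\leq c_0\,j!\,\rho^{-j}
\end{equation}
on the compact set $\pi^{-1}(K)$, with $c_0,\rho>0$ independent of $j$. For a dense set of values of $p'$ the disc $|p^1|\leq\epsilon$ misses ${\rm Sing}\,D$. By the maximum principle on the preimages of these discs, and by continuity, (\ref{cauchy}) holds on $\pi^{-1}(U')$. So for $\pi(y)\in U'$ the Taylor series of $\Phi_y$ converges, with values in $U$, on a ball whose radius does not depend on $y$. This gives $r$.

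Now fix $y$, and suppose that $\Phi=\Phi_y$ extends to the ball $B_R$ centered at $0$. By analytic continuation, $d\Phi$ takes the constant contravariant metric $g_y$ to $g\circ\Phi$. So $\Phi$ is a local isometry on the connected dense set $B_R\setminus\Phi^{-1}(D)$. The metric $h$ descends to $X\setminus D$. Its pull-back to this set is parallel, hence equal to $h_y$. Therefore at each point $v$ of the set the germ of $\Phi$ is some $\Phi_{y'}$ composed with a unitary affine map. It extends to the ball of radius $r$ around $v$. If two such balls meet, their intersection is convex and contains the midpoint of their centers, which lies in $B_R$. So the extensions agree, and $\Phi$ extends to $B_{R+r}$. Repeating this proves the lemma. $\Box$

{\bf Proof of Theorem 1.} Fix $y$ and write $\Phi:\C^n\to X$ for the map of Lemma 6. Let ${\rm dev}:\tilde M\to\C^n$ be the analytic continuation of the flat chart $\exp_y^{-1}$. Then $\Phi\circ{\rm dev}$ is the projection $\tilde M\to X$. In particular, the image of $\Phi$ contains $X^\circ$.

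Let $\Gamma_0$ be the group of affine transformations of $\C^n$ preserving $g_y$, $h_y$ and $\Phi$. It contains the affine monodromy of $\Gamma$. It is discrete, since $\Phi$ is injective on some open set. If $\Phi(v)=\Phi(v')\notin D$, then the local isometry $\Phi^{-1}\circ\Phi$ taking $v$ to $v'$ belongs to $\Gamma_0$. Thus $\C^n\setminus\Phi^{-1}(D)\to X\setminus D$ is a connected Galois covering with group $\Gamma_0$. It follows that $\Gamma_0$ is generated by the images of small loops around $D$. These are affine reflections by Lemma 1.

By (F6), $\Gamma_0$ acts cocompactly on an invariant real affine subspace of $\C^n$. The squared distance to this subspace is convex and $\Gamma_0$-invariant. Its composition with ${\rm dev}$ descends to $M$, and is constant by (\ref{liou}). Since ${\rm dev}$ is open, the subspace is the whole of $\C^n$. By (F6) again, the translations in $\Gamma_0$ form a lattice $\Lambda$ of rank $2n$, and $W=\Gamma_0/\Lambda$ is finite.

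Let $\mathcal A=\C^n/\Lambda$. The induced map $\mathcal A\to X$ contracts no curve. Otherwise it would contract all translates of this curve, which have the same degree with respect to an ample class on $X$, and it would be nowhere locally injective. So the map is finite and $\mathcal A$ is an abelian variety. The map $\mathcal A/W\to X$ is finite of degree one, hence an isomorphism.

The finite group $W\subset O(n,\C)$ is conjugate to a real reflection group. It has no non-zero invariant vector, since $X$ has no holomorphic $1$-forms. The linear parts of the affine reflections in $\Gamma_0$ generate $W$ and form a union of conjugacy classes. They include every reflection of $W$, because for each class of reflections there is a character of $W$ equal to $-1$ on this class and to $1$ on the other classes of reflections. Lift the $n$ simple reflections to affine reflections in $\Gamma_0$. Their mirrors have a common point. If we take it as the origin, then $W$ acts on $\mathcal A$ fixing $0$.

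Now $(\mathcal A,W)$ is a product of pairs from the list (F7). The different factors are orthogonal with respect to $g_y$, so each carries an invariant non-degenerate quadratic form. This excludes the groups containing a scalar other than $\pm1$, and leaves the pairs $A_m$ and $C_m$ of Section 2. On each factor the invariant form is a multiple of the standard one. $\Box$

The Poisson structures on $\C P^n$ form an affine variety $\mathcal P_n$, cut out by the Jacobi identity in the finite-dimensional space of global skew-symmetric brackets (\ref{dn}). One might hope that every non-degenerate structure is a limit of the elliptic ones. This is false for $n\geq3$.

{\bf Corollary 1.} For $n\geq2$ the variety $\mathcal P_n$ has exactly two irreducible components whose general point has reduced discriminant. Both have dimension $n^2+2n+2$. For $n\geq3$ a general toric structure lies on neither of them.

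{\bf Proof.} Having a reduced discriminant is a Zariski open condition. By Theorem 1 this open set is the disjoint union of the structures of type $A_n$ and those of type $C_n$. Both parts are constructible, since they are distinguished by irreducibility of $D$. Each part is the image of the connected manifold $PGL_{n+1}\times\{(\tau,c)\}$ under a holomorphic map.

The fibres of this map are countable. Indeed, an isomorphism between two members of a family is affine in flat coordinates. So it lifts to an affine map of $V$ conjugating $W\ltimes(Q+\tau Q)$ to $W\ltimes(Q+\tau'Q)$. For given $\tau$ there are only countably many such $\tau'$ and such maps. Thus both parts are irreducible of dimension $n^2+2n+2$.

A non-degenerate toric structure is given by $n+1$ hyperplanes in general position and a non-degenerate quadratic form in $n$ variables. These structures form a family of dimension $\frac32n(n+1)$, which exceeds $n^2+2n+2$ for $n\geq3$. $\Box$

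\section{Homogeneous Poisson structures}

Following \cite{od}, consider Poisson structures in the variables $\tau,z_0,...,z_n$ of the form
\begin{equation}\label{hom}
\begin{gathered}
\{\tau(x),\tau(y)\}=0,\qquad\{\tau(x),z_a(y)\}=2\pi i\,z_a(y)\,\delta'(x-y),\\
\{z_a(x),z_b(y)\}=\sum_{j,l}\Big(q_{ab}^{jl}z_jz_l\,\delta'(x-y)+\big(r_{ab}^{jl}z_jz_l'+s_{ab}^{jl}z_jz_l\tau'\big)\delta(x-y)\Big).
\end{gathered}
\end{equation}
Here $q,r,s$ are holomorphic functions of $\tau$, and the fields in the last sum are taken at $x$. The field $\tau$ commutes with the ratios $z_a/z_b$. Setting it equal to a constant in their brackets gives a family of structures on $\C P^n$.

{\bf Theorem 2.} Consider a non-degenerate Poisson structure on $\C P^n$ with reduced discriminant.

{\bf 1.} Up to a constant factor, it belongs to a family induced by a structure (\ref{hom}).

{\bf 2.} It is not induced by any Poisson structure on $\C^{n+1}$ invariant under $z\mapsto\lambda z$, that is, by a homogeneous structure with constant coefficients.

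Part 1 for $A_n$ and part 2 for $n=1$ are due to Odesskii \cite{od}.

{\bf Proof.} By Theorem 1 we may assume that the structure is one of those in Section 2.

{\bf 1.} On the space of triples $(\tau,f,t)$ consider the flat metric
\begin{equation}\label{jac}
-k\,(dt,dt)+\frac1{\pi i}\,d\tau\,d\log f .
\end{equation}
This metric and the function (\ref{e}) are invariant under $W$ and under the transformations
$$t\mapsto t+\alpha+\tau\beta,\qquad f\mapsto f\,e^{2\pi ik(\beta,t)+\pi ik(\beta,\beta)\tau},\qquad\alpha,\beta\in Q.$$
The quotient by this group is the space of pairs $(\tau,z)$ with $z\neq0$. Outside codimension two, each stabilizer is trivial or is generated by one reflection. By Lemma 1 and the Hartogs theorem, the bracket defined by (\ref{jac}) descends to the quotient and extends to $z=0$. It is invariant under rescaling of $f$. So its coefficients are homogeneous polynomials in $z$ of the degrees shown in (\ref{hom}). The first line of (\ref{hom}) holds because $\tau$ commutes with $\tau$ and $t$, while $\{\tau(x),\log f(y)\}=2\pi i\,\delta'(x-y)$. The induced family is $A_n(\tau,-1)$ or $C_n(\tau,-\frac12)$.

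{\bf 2.} Suppose that such a structure exists, and let $\hat g$ be its metric, possibly degenerate. Over the complement of $D$ there is a unique connection form $\psi$ on the $\C^*$-bundle $\C^{n+1}\setminus0\to\C P^n$ which is $\hat g$-orthogonal to the forms pulled back from $\C P^n$. Locally $\psi=d\phi-a$, where $\phi=\log z_j$ and $a$ is a meromorphic form on the base such that the vector field $g(a)$ is holomorphic. The function
$$\kappa=\hat g(\psi,\psi)=\hat g(d\phi,d\phi)-g(a,a)$$
is meromorphic on $\C P^n$.

We claim that $\kappa$ is constant. If $\kappa\not\equiv0$, then $\hat g$ is non-degenerate, hence flat. The brackets of the flat coordinates $t^i$ of $g$ contain no $\delta$-term. By (\ref{lc}) this means that the fields $\xi^i=\hat g(dt^i)$ satisfy $\hat\nabla_{\xi^i}\xi^j=0$. So they commute. They span $\ker\psi$, and hence $d\psi=0$. The metric is therefore a warped product $c^{-1}(dt,dt)+\kappa^{-1}\psi^2$. Its flatness forces $\kappa^{-1/2}$ to be an affine function of $t$. Thus $\kappa^{-1}$ is a polynomial in $t$ which is periodic under $Q+\tau Q$. This proves the claim.

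It follows that $g(a,a)$ is holomorphic. Near a smooth point of $D=\{z=0\}$ the vector fields $g(dz/z),g(dp^2),...,g(dp^n)$ form a holomorphic frame, and $g^{11}/z$ is invertible. So $a=a_1\,dz/z+\sum_{j>1}a_jdp^j$ with holomorphic $a_j$, and $g(a,a)$ differs from $a_1^2g^{11}/z^2$ by a holomorphic function. Hence $z$ divides $a_1$. By the Hartogs theorem $\psi$ is a holomorphic connection on $\cO(-1)$. This is impossible, since the degree of $\cO(-1)$ is not zero. $\Box$

\section{Invariant Poisson structures}

Let $N\geq3$ and $\omega=e^{2\pi i/N}$. The operators $z_a\mapsto z_{a+1}$ and $z_a\mapsto\omega^az_a$, where $a\in\Z/N\Z$, define an action of $H=(\Z/N\Z)^2$ on $\C P^{N-1}$. In suitable coordinates $A_{N-1}(\tau,c)$ is $H$-invariant \cite{od}. So is the toric structure (\ref{tor}) if $c_{ab}$ depends only on $a-b$.

{\bf Theorem 3.} Let $N$ be a prime power. Then every non-degenerate $H$-invariant Poisson structure on $\C P^{N-1}$ is either toric or projectively equivalent to $A_{N-1}(\tau,c)$. For arbitrary $N$, such a structure is either equivalent to $A_{N-1}(\tau,c)$ or has discriminant $2Z$ with $Z$ reduced.

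{\bf Proof.} The commutator of the two operators acts on forms of degree $j$ by $\omega^{\pm j}$. Taking determinants, we see that
\begin{equation}\label{div}
\mbox{$N$ divides $jd$ if there is an invariant $d$-dimensional space of forms of degree $j$.}
\end{equation}
In particular, the degree of an invariant divisor is divisible by $N$. Since $\deg D=2N$, either $D$ is reduced, or $D=2Z$ with $Z$ reduced of degree $N$.

Let $D$ be reduced. An automorphism of $C_{N-1}(\tau,c)$ preserves the discriminant hypersurface of binary forms. So it preserves the rational normal curve, which is the locus of maximal multiplicity of this hypersurface, and it lies in $PGL_2$. Since $H$ does not embed in $PGL_2$, Theorem 1 leaves only $A_{N-1}(\tau,c)$.

Let $D=2Z$, and let $N$ be a power of a prime $\ell$. We first show that the pair $(\C P^{N-1},Z)$ is log canonical. The argument is adapted from Cheltsov and Shramov \cite{cs}. If the pair is not log canonical, then for small $\epsilon>0$ the multiplier ideal $\mathcal J$ of $(1-\epsilon)Z$ defines a non-empty invariant subscheme of dimension at most $N-2$. Let $\chi$ be its Hilbert polynomial. By (F8),
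$$\chi(j)=h^0(\cO(j))-h^0(\mathcal J(j))\qquad\mbox{for }j\geq0.$$
So $\chi(0)=1$, and by (\ref{div}) the prime $\ell$ divides $\chi(j)$ for $0<j<N$. On the other hand, $\deg\chi\leq N-2$ gives $\sum_{j=0}^{N-1}(-1)^j\binom{N-1}{j}\chi(j)=0$. This is a contradiction modulo $\ell$.

Consequently, $Z$ has normal crossings on an open set $U$ whose complement has codimension at least three. On $U$ the sheaf $\cT$ of vector fields tangent to $Z$ is locally free. It has commuting local frames consisting of fields $p^i\partial_i$ and $\partial_j$. By Lemma 1 and the Hartogs theorem, $g$ is a non-degenerate metric on $\cT$. The Koszul formula in such a frame shows that $\nabla$ is a logarithmic connection on $\cT$.

Next we show that its residues are nilpotent. Let $z=0$ be a local branch of $Z$. The section $\xi=z\partial_z$ of $\cT|_{z=0}$ does not depend on the coordinates. So $g(\xi,\xi)$ is a holomorphic function on the normalization of $Z$ outside codimension two, and hence it is locally constant. The residue $R=\nabla_\xi$ is a skew-symmetric operator on $\cT|_{z=0}$. For $v$ in our frame we have $Rv=\nabla_v\xi$, since $\nabla$ has no torsion. Therefore
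$$g(Rv,\xi)=\tfrac12\,v\,g(\xi,\xi)=0,$$
and so $R\xi=0$. By flatness $R$ commutes with $\nabla_v$. Hence $R^2v=R\nabla_v\xi=\nabla_v(R\xi)=0$.

A general plane $\Pi$ lies in $U$ and meets $Z$ in a nodal curve of degree $N$. Let $\nu$ be the number of its nodes. By (F3), ${\rm ch}_2(\cT^*|_\Pi)=0$. Let $\tilde Z$ be the normalization of $Z$. The residue sequence $0\to\Omega^1\to\cT^*\to\cO_{\tilde Z}\to0$ on $U$ gives
$${\rm ch}_2(\cT^*|_\Pi)=\frac N2-\frac{N^2}2+\nu .$$
So $\nu=\binom N2$. If the components of the curve have degrees $d_i$, then
$$\nu\leq\sum_{i<j}d_id_j+\sum_i\binom{d_i-1}2=\binom N2-\sum_i(d_i-1).$$
Thus all $d_i=1$, and $Z$ is a union of $N$ hyperplanes. Their equations span an invariant space of linear forms, so they are independent by (\ref{div}). Take them as coordinates $z_a$. The forms $d\log(z_a/z_0)$ trivialize $\cT^*$, so the matrix of $g$ in this frame is constant. The structure is toric. $\Box$

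\section{Rational curves, flat bundles and reflection groups}

This section states the known results used above.

{\bf (F1)} \cite{kol,deb}. A rationally connected projective manifold $X$ is simply connected and has no non-zero holomorphic $1$-forms. There is a map $\C P^1\to X$ on which $TX$ is ample. Near such a map, ${\rm Hom}(\C P^1,X)$ and its evaluation maps to $X$ are smooth. In particular, a general deformation avoids a given subset of codimension two and is transversal to a given reduced divisor.

{\bf (F2)} A finitely generated subgroup of $GL_n(\C)$ has a normal subgroup of finite index in which no element has a root of unity other than $1$ as an eigenvalue \cite[Theorem 6.11]{rag}. Let a local system on the complement of a divisor $D$ in a complex manifold have quasi-unipotent monodromy around general points of $D$. Then its pull-back has quasi-unipotent monodromy under every holomorphic map of a disc which meets $D$ only at its center \cite[Theorem 3.1]{kas}.

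{\bf (F3)} Let a flat bundle on the complement of a normal crossing divisor in a projective manifold have unipotent local monodromy. Then it has a unique extension with a logarithmic connection with nilpotent residues. This extension is functorial and commutes with tensor products and duals \cite{del}. A bundle with a flat logarithmic connection with nilpotent residues has vanishing rational Chern classes \cite[Appendix B]{ev}. (For a nodal curve on a surface, first blow up the nodes.)

{\bf (F4)} \cite{uy}. A polystable bundle on a projective manifold with vanishing rational $c_1$ and $c_2$ has a flat unitary connection compatible with its holomorphic structure.

{\bf (F5)} \cite{bdpp}. A divisor class on a projective manifold is pseudoeffective if it is non-negative on all curves which move in covering families. A numerically non-trivial pseudoeffective class has positive degree with respect to any ample class.

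{\bf (F6)} (Bieberbach, see \cite{rat}). A discrete group of isometries of a Euclidean space acts cocompactly on some invariant affine subspace. If this subspace is the whole space, the translations in the group form a lattice of full rank and of finite index.

{\bf (F7)} \cite[Theorems 1.1, 1.3]{al}, \cite[Theorem 1.1]{alq}. Let $W$ be a finite group of automorphisms of an abelian variety $\mathcal A$ fixing $0$. Suppose that $\mathcal A^W$ is finite and $\mathcal A/W$ is smooth. Then $(\mathcal A,W)$ is a product of pairs of the following types, where $E$ is an elliptic curve:

{\bf a.} $S_{m+1}$ acting on $\{t\in E^{m+1};~\sum t_a=0\}$ by permutations;

{\bf b.} $\mu^m\rtimes S_m$ acting on $E^m$, where $\mu\neq1$ is a group of automorphisms of $E$ fixing $0$;

{\bf c.} an action of the reflection group $G(4,2,2)$, which contains the scalar $i$, on $(\C/\Z[i])^2$.

{\bf (F8)} \cite[Chapter 9]{laz}. Let $Z\subset\C P^{N-1}$ be a divisor of degree $N$, and let $\epsilon\in(0,1)$ be rational. By Nadel's theorem, the multiplier ideal $\mathcal J$ of $(1-\epsilon)Z$ satisfies $H^i(\mathcal J(j))=0$ for $i>0$, $j\geq0$. The pair $(\C P^{N-1},Z)$ is log canonical if and only if all these ideals are trivial. In this case $Z$ has normal crossings outside a subset of codimension at least three in $\C P^{N-1}$.

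\section{Conclusion and outlook}

Theorems 1 and 2 settle the classification and the lifting problem on $\C P^n$ when the discriminant is reduced. We have not classified all structures with non-reduced discriminant, nor those with $\det g\equiv0$. By Corollary 1, for $n\geq3$ they are not all limits of the two elliptic families. We do not know whether all of them admit a lift of the form (\ref{hom}).

Theorem 3 shows that, for a prime power $N$, the brackets $q_{N,k}(\tau)$ have no further non-degenerate elliptic analogs on the loop space of $\C P^{N-1}$. The condition on $N$ was used only to show that $Z$ has normal crossings outside codimension three. For other $N$, the remaining case is $D=2Z$ with $Z$ having worse singularities in codimension two.

Finally, we do not know whether every compact K\"ahler manifold carrying a Poisson structure with reduced discriminant is a finite quotient of a torus.

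\begin{thebibliography}{99}

\bibitem{od} A. Odesskii, Poisson structures on loop spaces of $\C P^n$ and an $r$-matrix associated with the universal elliptic curve, arXiv:1901.07082.

\bibitem{dn} B. Dubrovin, S. Novikov, Hamiltonian formalism of one-dimensional systems of the hydrodynamic type and the Bogolyubov--Whitham averaging method, Soviet Math. Dokl. 27 (1983).

\bibitem{fang} W. Fang, Shifted symplectic structures and Poisson vertex algebra, arXiv:2601.17840.

\bibitem{dub} B. Dubrovin, Differential geometry of the space of orbits of a Coxeter group, arXiv:hep-th/9303152.

\bibitem{loo} E. Looijenga, Root systems and elliptic curves, Invent. Math. 38 (1976).

\bibitem{ber} M. Bertola, Frobenius manifold structure on orbit space of Jacobi groups, I, II, Differential Geom. Appl. 13 (2000).

\bibitem{ggr} D. G\'omez-Ullate, A. Gonz\'alez-L\'opez, M. Rodr\'iguez, Exact solutions of an elliptic Calogero--Sutherland model, Phys. Lett. B 511 (2001).

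\bibitem{sok} V. Sokolov, Algebraic quantum Hamiltonians on the plane, arXiv:1503.05185.

\bibitem{iko} M. Inoue, S. Kobayashi, T. Ochiai, Holomorphic affine connections on compact complex surfaces, J. Fac. Sci. Univ. Tokyo 27 (1980).

\bibitem{cgg} B. Claudon, P. Graf, H. Guenancia, Equality in the Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs, C. R. Math. 362 (2024), 55--81.

\bibitem{cs} I. Cheltsov, C. Shramov, Weakly-exceptional singularities in higher dimensions, arXiv:1111.1920.

\bibitem{kol} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem{deb} O. Debarre, Higher-dimensional algebraic geometry, Springer, 2001.

\bibitem{rag} M. Raghunathan, Discrete subgroups of Lie groups, Springer, 1972.

\bibitem{kas} M. Kashiwara, Quasi-unipotent constructible sheaves, J. Fac. Sci. Univ. Tokyo 28 (1981), 757--773.

\bibitem{del} P. Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.

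\bibitem{ev} H. Esnault, E. Viehweg, Logarithmic de Rham complexes and vanishing theorems, Invent. Math. 86 (1986).

\bibitem{uy} K. Uhlenbeck, S.-T. Yau, On the existence of Hermitian--Yang--Mills connections in stable vector bundles, Comm. Pure Appl. Math. 39 (1986).

\bibitem{bdpp} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).

\bibitem{rat} J. Ratcliffe, Foundations of hyperbolic manifolds, Springer, 1994.

\bibitem{al} R. Auffarth, G. Lucchini Arteche, Smooth quotients of abelian varieties by finite groups, arXiv:1801.00028.

\bibitem{alq} R. Auffarth, G. Lucchini Arteche, P. Quezada, Smooth quotients of abelian surfaces by finite groups that fix the origin, arXiv:1809.05405.

\bibitem{laz} R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.

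\end{thebibliography}

\end{document}
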